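# Subgroup growth of Coxeter groups: transcendence and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the factorial subgroup growth rate of a Coxeter group can be transcendental, and that no algorithm approximates it from the Coxeter matrix. Both statements also hold for hyperbolic groups, for which the rate may moreover fail to exist.

## 1. Introduction

Let $s_n(\Gamma)$ be the number of index $n$ subgroups of a finitely generated group $\Gamma$. When this sequence grows quickly, the first invariant to extract from it is the factorial growth rate
$$\mu(\Gamma)=\lim_{n\to\infty}\frac{\log s_n(\Gamma)}{n\log n}.$$

Baik, Petri and Raimbault [1, §1.1] ask whether this limit exists and how it can be computed from known invariants of $\Gamma$. They single out Coxeter groups as the first family to study. In the right-angled case they conjecture a formula, whose value is always a dyadic rational. As far as we know, the limit is rational for every finitely presented group for which it has been determined.

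### 1.1. New results

We show that the problem of computing $\mu$ has a negative solution for Coxeter groups. It is enough to allow one exponent beyond the right-angled ones: all Coxeter groups in this paper have finite rank and exponents in $\{2,3,\infty\}$.

**Theorem 6.2.** *Let $\alpha$ be $\pi$ or any real algebraic number. There is a Coxeter group $\Gamma$ such that $\mu(\Gamma)$ exists and lies in $\alpha+\mathbb Q$.*

**Corollary 5.1.** *Even among Coxeter groups $\Gamma$ for which $\mu(\Gamma)$ exists, no algorithm can use the Coxeter matrix to*

*(a) decide whether $\mu(\Gamma)$ equals a given rational number, or*

*(b) compute $\mu(\Gamma)$ with error at most $1$.*

Both results come from one construction. A *local problem* (Definition 4.1) asks for the supremum, over all finite labelled actions of a Coxeter group, of the average of a function that only sees a bounded neighbourhood of a point. We call this supremum its *value*.

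**Theorem 4.2.** *From a local problem $\mathcal P$ one can compute a Coxeter group $\Gamma$ and a number $c\in\mathbb Q$ such that $\mu(\Gamma)$ exists and*
$$\mu(\Gamma)=c+\operatorname{val}(\mathcal P).$$

These three statements remain true with $C'(1/6)$ small cancellation groups in place of Coxeter groups (Corollary 5.3). For hyperbolic groups we also answer the question of existence.

**Theorem 5.4.** *There is a hyperbolic group $\Gamma$, with subgroups of every index, for which $\mu(\Gamma)$ does not exist.*

We do not decide whether $\mu$ exists for every Coxeter group. Our examples are not right-angled, so they have no bearing on the conjecture of [1].

### 1.2. Idea of the proof

Our starting point is the method of Baik, Petri and Raimbault in [2]. To count actions of $E\times D_\infty$, with $E$ an elementary abelian $2$-group, they fix the action of $E$, write its centralizer as a product of wreath products, and count pairs of involutions in it. They then pass from actions to subgroups by taking free products.

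We read their count as a way of putting weights on actions. Amalgamating $\Lambda\times D_\infty$ to a group along $\Lambda$ gives each action the weight $n^{o}$, up to an exponential factor, where $o$ is the number of $\Lambda$-orbits (provided these are small). Amalgamating $\mathfrak S_{k+1}$ along $\mathfrak S_k$ gives a competing weight, which favours the standard action of $\mathfrak S_k$. Both operations preserve the class of Coxeter groups.

Combining many such amalgams, we give an action one factor of $n$ for each copy in a maximum packing of a prescribed finite graph (Proposition 3.4). This lets us weight actions by an arbitrary local function. An aperiodic tile set then ensures that the optimal weight alone determines the growth rate. Finally, densities multiply in actions of direct products, so local problems can express polynomial optimization problems. That is the source of the irrational values.

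### 1.3. Notes and references

The rate $\mu$ is minus the Euler characteristic for non-elementary free products of finite groups (Müller [15]) and for Fuchsian groups (Liebeck and Shalev [13]). It is also known for right-angled Artin groups [1], Baumslag–Solitar groups [12] and torus knot groups [3]. The closest earlier result is due to Schlage-Puchta [19]: for virtually free groups, the corresponding limit superior is rational and can be computed by an algorithm. The count in Lemma 3.2(b) is of the kind used there. See [16] for further examples and [14] for background. Much flexibility is available among finitely generated groups [11], but those constructions do not provide finite presentations.

Several ingredients come from elsewhere. The group in Lemma 3.3 is one of the Coxeter covers of symmetric groups of Rowen, Teicher and Vishne [18]. Storing real numbers as densities of balanced sequences is an idea of Kari [10]. Wang and Navascués [21] used tilings to impose non-linear constraints on local statistics. Local problems extend the subgroup tests of Bowen, Chapman, Lubotzky and Vidick, and Corollary 5.1(b) rests on their undecidability theorem [6, 7]. Our results are analogous to the irrationality results for $\ell^2$-Betti numbers, see for instance [9].

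## 2. Preliminaries

### 2.1. Notation and set-up

We write $[n]=\{1,\dots,n\}$ and $h_n(\Gamma)=|\operatorname{Hom}(\Gamma,\mathfrak S_n)|$. Exactly $(n-1)!\,s_n(\Gamma)$ of these actions are transitive.

The notation $A\preceq B$ means $A\le C^nB$, where $C$ depends neither on the degree $n$ nor on the action. We write $A\asymp B$ if $A\preceq B\preceq A$. For $0\le m\le n$ we have $e^{-n}n^m\le m!\le m^m\le n^m$, so that
$$m!\asymp m^m\asymp n^m. \tag{1}$$

Let $G$ be a Coxeter group with generating set $T$, and let $\rho\in\operatorname{Hom}(G,\mathfrak S_n)$. For $U\subset T$, let $o_U(\rho)$ be the number of orbits of $\langle U\rangle$. For $t\in T$, let $\ell_t(\rho)=n-o_t(\rho)$ be the number of $2$-cycles of $\rho(t)$.

The *translation* of $D_\infty=\langle a,b\mid a^2,b^2\rangle$ is $ab$. We let $D_\infty$ act on $\mathbb Z/L$ by $a(x)=1-x$ and $b(x)=-x$, so that the translation adds $1$. The free group of rank $r$ is denoted by $F_r$.

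We will use the following observation several times.

$(*)$ If $g$ normalizes a subgroup $\Lambda$, then $\rho(g)$ is determined by $\rho|_\Lambda$ and by its values at one point of each $\Lambda$-orbit.

### 2.2. Centralizers and free products

The next two lemmas are coarse forms of the two steps of [2].

**Lemma 2.1.** *Let a finitely generated group $\Lambda$ act on $[n]$ with $o$ orbits. Let $Z$ be the centralizer of its image, and let $I$ be the number of solutions of $x^2=1$ in $Z$. Then $|Z|\le n^o$ and $I^2\preceq n^o$. For actions whose orbits have size at most a fixed constant, $|Z|\asymp I^2\asymp n^o$.*

*Proof.* The first bound follows from $(*)$. Suppose the $i$-th isomorphism type of orbit occurs $m_i$ times and has automorphism group $A_i$. Then $Z=\prod_i A_i\wr\mathfrak S_{m_i}$. Since $|A_i|$ is at most the size of the orbit, $\prod|A_i|^{m_i}\le2^n$.

The number $I_m$ of solutions of $x^2=1$ in $\mathfrak S_m$ is the sum of the irreducible character degrees, so $m!\le I_m^2\le2^mm!$. The number of solutions in $A\wr\mathfrak S_m$ lies between $I_m$ and $|A|^mI_m$. Hence $|Z|\asymp I^2\asymp\prod m_i!\le n^o$. If the orbits have bounded size, there are boundedly many types, and (1) gives $\prod m_i!\asymp n^o$. ∎

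**Lemma 2.2.** *For every finitely generated group $W$ and every $r\ge1$,*
$$s_n(W*D_\infty)\asymp h_n(W)\qquad\text{and}\qquad s_n(W*F_r)\asymp h_n(W)\,n!^{\,r-1}.$$

*Proof.* Both $D_\infty$ and $\mathbb Z$ have at most $2^nn!$ actions on $[n]$, of which at least $(n-1)!$ are transitive. An action of a free product is transitive as soon as one factor is. ∎

## 3. Counting extensions

### 3.1. Two amalgams

An *extension* of $G$ is a Coxeter group $W$ containing $G$ as a standard parabolic subgroup. Let $N_W(\rho)$ be the number of actions of $W$ on $[n]$ that restrict to $\rho$. We call $\rho$ *sparse* if $G$ fixes at least $n/3$ points.

**Definition 3.1.** A real function $\Phi$ on the finite actions of $G$ is *realizable* if there are an extension $W$ and an integer $c$ such that
$$N_W(\rho)\preceq n^{cn+\Phi(\rho)}\ \text{ for all }\rho,\qquad N_W(\rho)\asymp n^{cn+\Phi(\rho)}\ \text{ for sparse }\rho.$$

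If $W_1$ and $W_2$ are extensions, so is $W=W_1*_GW_2$, and $N_W=N_{W_1}N_{W_2}$. In particular, sums of realizable functions are realizable. In every case below, $W$ and $c$ are constructed explicitly.

If $U\subset T$ is the usual generating set of a copy of $\mathfrak S_k$, we call a $\langle U\rangle$-orbit *standard* if it is isomorphic to $[k]$. We write $b_U(\rho)$ for the number of points whose orbit is neither standard nor a single point.

**Lemma 3.2.** *Let $U\subset T$.*

*(a) For $W=G*_{\langle U\rangle}(\langle U\rangle\times D_\infty)$ we have $N_W\preceq n^{o_U}$. If the $\langle U\rangle$-orbits have bounded size, then $N_W\asymp n^{o_U}$.*

*(b) Suppose $U$ is the usual generating set of $\mathfrak S_k$, with $k\ge2$, and let $\ell=\ell_t$ for $t\in U$. For $W=G*_{\mathfrak S_k}\mathfrak S_{k+1}$ we have*
$$N_W\preceq n^{\ell-b_U/(k+1)!}.$$
*If $\rho$ is sparse and $b_U=0$, then $N_W\asymp n^\ell$. If $k=2$, we also have $N_W\preceq n^{n/3}$.*

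*In particular, $-\ell_t$, $\ell_t$ and $\min(\ell_t,n/3)$ are realizable for every $t\in T$.*

*Proof.* Part (a) is Lemma 2.1.

In part (b), the actions of $\mathfrak S_{k+1}$ on $[n]$ fall into polynomially many conjugacy classes. Those in one class that extend $\rho|_{\mathfrak S_k}$ form a single orbit under the centralizer of $\rho(\mathfrak S_k)$. The stabilizer is the centralizer of the extended action. By Lemma 2.1, their number is
$$\asymp n^{\sum_Ym(Y)},$$
where $Y$ runs over the $\mathfrak S_{k+1}$-orbits and $m(Y)+1$ is the number of $\mathfrak S_k$-orbits in $Y$.

By Frobenius reciprocity, $m(Y)$ is the multiplicity in $\mathbb C[Y]$ of the $k$-dimensional standard representation $V$. The number $\ell(Y)$ of $2$-cycles of a transposition on $Y$ is the dimension of its $(-1)$-eigenspace. Every non-trivial irreducible constituent contributes at least $1$ to this dimension. Therefore $m(Y)\le\ell(Y)$, with equality only if $\mathbb C[Y]=\mathbb C\oplus V^{m(Y)}$.

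In that case a $(k+1)$-cycle has $1-m(Y)$ fixed points, so $m(Y)\le1$. If $m(Y)=0$, then $Y$ is a point. If $m(Y)=1$, then $|Y|=k+1$, and the restriction to $\mathfrak S_k$ has two orbits but only one non-trivial constituent. So $\mathfrak S_k$ fixes a point and $Y$ is standard.

The points counted by $b_U$ thus lie in orbits with $m(Y)\le\ell(Y)-1$. There are at least $b_U/(k+1)!$ such orbits, which proves the upper bound. For $k=2$, orbits of size $1,2,3,6$ have $m(Y)=0,0,1,2$, so $m(Y)\le|Y|/3$.

If $\rho$ is sparse and $b_U=0$, there are $\ell\le n/3$ standard orbits. Adding a different fixed point to each of them gives at least $\ell!\asymp n^\ell$ extended actions. ∎

### 3.2. A Coxeter cover of the symmetric group

Let $C_k$ be the Coxeter group with one generator $s_{ij}$ for each two-element subset of $[k]$. The exponent is $3$ for subsets that meet and $2$ for disjoint subsets. All generators are conjugate, and $U=\{s_{12},s_{23},\dots,s_{k-1,k}\}$ generates $\mathfrak S_k$.

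**Lemma 3.3.** *Let $k\ge5$. If $C_k$ acts on $[k]$ and each $s_{i,i+1}$ acts as $(i\ \,i+1)$, then each $s_{ij}$ acts as $(i\ j)$.*

*Proof.* Each $s_{ij}$ acts as some transposition $\tau_{ij}$. We first show that these are distinct.

Suppose $\tau_{ab}=\tau_{ac}=\tau$ with $b\ne c$. For $d\notin\{a,b,c\}$, the product $\tau_{bd}\tau$ has order dividing both $3$ and $2$. So $\tau_{bd}=\tau$, and likewise $\tau_{cd}=\tau$. Applying the same argument to $\tau_{ba}=\tau_{bd}$ gives $\tau_{ax}=\tau_{dx}=\tau$ for all $x\notin\{a,b,d\}$. As there are at least two choices of $d$, every $\tau_{ij}$ except possibly $\tau_{bc}$ equals $\tau$. This contradicts the hypothesis.

If $\tau_{ab}=\tau_{cd}$ for disjoint pairs, a fifth index $x$ gives $\tau_{ax}=\tau_{ab}$ in the same way, which we have just excluded.

The map $\{i,j\}\mapsto\tau_{ij}$ is therefore an automorphism of the line graph of the complete graph on $[k]$. By Whitney's theorem [22], for $k\ge5$ it is induced by a permutation of $[k]$. This permutation preserves every $\{i,i+1\}$, so it is the identity. ∎

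### 3.3. Packings

Let $H$ be a connected graph without loops on $[k]$, with edges labelled by $T$. Parallel edges with different labels are allowed. A *copy* of $H$ in $\rho$ is an injection $\iota:[k]\to[n]$ such that $\rho(t)\iota(i)=\iota(j)$ for every edge $ij$ labelled $t$. Let $\nu_H(\rho)$ be the largest number of copies with pairwise disjoint images.

**Proposition 3.4.** *If $k\ge5$, then $\nu_H$ is realizable.*

*Proof.* Put $G'=G*C_k$. Let $V$ be the set of all $s_{ij}$, let $U\subset V$ be as above, and let $\ell=\ell_{s_{12}}$. For an action $\rho'$ of $G'$ define
$$D=b_U+(o_U-o_V)+\sum_{(ij,t)}\big(o_t-o_{\{t,s_{ij}\}}\big),$$
where the sum runs over the labelled edges of $H$. Every term is non-negative.

*Step 1: penalizing $D$.* We amalgamate the following extensions of $G'$:

- $(k+1)(k+1)!$ copies of the extension of Lemma 3.2(b) for $U$, and equally many realizing $-\ell$;
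- the extension of Lemma 3.2(a) for $V$, and $k-1$ extensions realizing $\ell$;
- for each labelled edge $(ij,t)$, the extension of Lemma 3.2(a) for $\{t,s_{ij}\}$, and one realizing $\ell_t$.

For the resulting group $W'$, the exponent of $n$ in the upper bound for $N_{W'}$ is
$$cn-(k+1)b_U+\big(o_V+(k-1)\ell-n\big)+\sum_{(ij,t)}\big(o_{\{t,s_{ij}\}}-o_t\big)$$
for some integer $c$. Fixed points and standard orbits contribute zero to $o_U+(k-1)\ell-n$, so this quantity is at most $kb_U$. Hence $N_{W'}\preceq n^{cn-D}$.

If $D=0$, all orbits involved have size at most $k$. If in addition $\rho'$ is sparse, the lower bounds of Lemma 3.2 apply and give $N_{W'}\asymp n^{cn}$.

*Step 2: what $D$ controls.* Call a $C_k$-orbit *correct* if it is a single point, or the image of a copy $\iota$ of $H$ on which each $s_{ij}$ acts as $(\iota(i)\ \iota(j))$. Let $X$ be the union of the other orbits. We claim that
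$$|X|\le2\,k!\,D. \tag{2}$$

A $C_k$-orbit made of $q\ge2$ orbits of $\langle U\rangle$ has at most $2k!(q-1)$ points. These account for at most $2k!(o_U-o_V)$ points. Incorrect orbits consisting of one non-standard $\langle U\rangle$-orbit account for at most $b_U$ points.

Every remaining incorrect orbit has $k$ points. By Lemma 3.3, for some labelled edge $(ij,t)$ it contains a $2$-cycle of $s_{ij}$ that is not a $2$-cycle of $t$. Such a cycle lies in an orbit of $\langle t,s_{ij}\rangle$ made of $q\ge2$ orbits of $t$, and that orbit contains at most $q\le2(q-1)$ two-cycles of $s_{ij}$. So there are at most $2(o_t-o_{\{t,s_{ij}\}})$ such cycles. This proves (2).

*Step 3: summing over actions of $C_k$.* Let $W$ be the amalgam over $G'$ of $2k!\,k^2$ copies of $W'$ and one extension realizing $\ell$. View $W$ as an extension of $G$. By (2), for some integer $c'$,
$$N_W(\rho)\preceq n^{c'n}\sum_{\rho'|_G=\rho}n^{\ell-k^2|X|}.$$

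Since $H$ is connected, a copy $\iota$ is determined by $\iota(1)$. Thus $\rho'$ is determined by $X$, by the set of points $\iota(1)$ in its correct orbits, and by the restrictions of the $s_{ij}$ to $X$. There are at most $4^n$ choices for the two sets, and then at most $n^{\binom k2|X|}$ for the restrictions. Also $\ell\le\nu_H(\rho)+|X|$. The sum is therefore at most $4^nn^{\nu_H(\rho)}$.

Conversely, let $\rho$ be sparse. A largest family of disjoint copies defines an action $\rho'$ with $D=0$ and $\ell=\nu_H(\rho)$. Copies avoid the fixed points of $G$, so $\rho'$ is sparse. By Step 1, this action alone contributes $\asymp n^{c'n+\nu_H(\rho)}$ to $N_W(\rho)$. ∎

## 4. From local problems to growth rates

### 4.1. Local problems

Write $S^{\le R}$ for the set of words of length at most $R$ in an alphabet $S$.

**Definition 4.1.** A *local problem* $\mathcal P$ consists of a Coxeter group $G_0$ with generating set $S$, a finite family $(S_j)_{j\in J}$ of subsets of $S$, an integer $R\ge1$, and a function
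$$f:\ 2^{S^{\le R}}\times\{0,1\}^{J\times S^{\le R}}\to\mathbb Z.$$
A *configuration* is a finite $G_0$-set $B$ with *labels* $\omega_j:B\to\{0,1\}$, where $\omega_j$ is invariant under $S_j$. For $x\in B$ put
$$f(x)=f\Big(\{w\in S^{\le R}:wx=x\},\ (\omega_j(wx))_{j,w}\Big),\qquad f(B)=\sum_{x\in B}f(x).$$
The *value* of $\mathcal P$ is $\operatorname{val}(\mathcal P)=\sup_{B\ne\emptyset}f(B)/|B|$.

We call a label *unconstrained* if $S_j=\emptyset$. Unconstrained labels with values in any finite set can be encoded by several binary ones.

**Theorem 4.2.** *From a local problem $\mathcal P$ one can compute a Coxeter group $\Gamma$ and a number $c\in\mathbb Q$ such that $\mu(\Gamma)$ exists and equals $c+\operatorname{val}(\mathcal P)$.*

The proof passes through the sums $Z_m(\mathcal P)=\sum_Bm^{f(B)}$, taken over all configurations on the set $[m]$. We use two statements, whose proofs are postponed to the next two subsections.

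**Lemma 4.3.** *From $\mathcal P$ one can compute a local problem $\mathcal P'$ such that*
$$\lim_{m\to\infty}\frac{\log Z_m(\mathcal P')}{m\log m}=1+\operatorname{val}(\mathcal P).$$

**Proposition 4.4.** *Suppose that $f\ge0$ and that $\log Z_m(\mathcal P)/(m\log m)$ converges to $P$. From $\mathcal P$ one can compute a Coxeter group $W$ and an integer $c$ such that*
$$\lim_{n\to\infty}\frac{\log h_n(W)}{n\log n}=c+\frac{7+P}{12}.$$

*Proof of Theorem 4.2.* Multiply $f$ by $12$ and apply Lemma 4.3. Then add an integer $a$ to make the new function non-negative, which multiplies $Z_m$ by $m^{am}$. Proposition 4.4 now applies with $P=a+1+12\operatorname{val}(\mathcal P)$. By Lemma 2.2 we may take $\Gamma=W*D_\infty$. ∎

### 4.2. Proof of Lemma 4.3

Fix a finite set of Wang tiles that tiles the plane but admits no doubly periodic tiling [5]. Replace $G_0$ by $G_0\times D_\infty\times D_\infty$, which has $K=|S|+4$ generators. Let $\lambda_1,\lambda_2$ be the two new translations. They generate a normal subgroup $\Lambda\simeq\mathbb Z^2$.

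Add an unconstrained label assigning a tile to each point. Put $\psi(x)=0$ if the tile at $x$ matches the tile at $\lambda_1x$ on its right and the tile at $\lambda_2x$ above it, and $\psi(x)=1$ otherwise. We define $\mathcal P'$ by $f'=f-K\psi$.

The group $\Lambda$ has at most $2^mm!$ actions on $[m]$, since the number of commuting pairs in $\mathfrak S_m$ is $m!$ times the number of conjugacy classes. Fix one, with $o$ orbits. By $(*)$ it extends to the whole group in at most $m^{Ko}$ ways. By aperiodicity, every $\Lambda$-orbit contains a point with $\psi=1$, so
$$f'(B)\le m\operatorname{val}(\mathcal P)-Ko.$$
There are only exponentially many labellings. Hence $Z_m(\mathcal P')\le C^mm^{m(1+\operatorname{val}(\mathcal P))}$ for some constant $C$.

Conversely, take a non-empty configuration $B$ of $\mathcal P$. Form $B\times(\mathbb Z/L)^2$, reading the tiles from an $L\times L$ square in a tiling of the plane. The mean of $\psi$ is at most $2/L$. Fill $[m]$ with copies of this configuration and boundedly many fixed points. By Lemma 2.1, the result has at least $m!/m^{m/L^2+O(1)}$ distinct conjugates. So
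$$\liminf_{m\to\infty}\frac{\log Z_m(\mathcal P')}{m\log m}\ge1-\frac1{L^2}+\frac{f(B)}{|B|}-\frac{2K}L.$$
Now let $L\to\infty$ and take the supremum over $B$. ∎

### 4.3. Proof of Proposition 4.4

Note that $0\le P\le|S|+\max f$. Add an unconstrained label with at least $|S^{\le2R}|$ values, on which $f$ does not depend. This leaves $P$ unchanged. Call a configuration *separated* if this label distinguishes any two points at distance at most $2R$. By greedy colouring, every configuration can be made separated by changing only this label. So separated configurations contribute at least $C^{-m}Z_m$ to $Z_m$, for some constant $C$.

*Encoding labels.* Let $G$ be the Coxeter group with generators
$$T=S\sqcup\{u_j:j\in J\}\sqcup\{z_0,z_1,z_2\}.$$
The generators in $S$ satisfy the relations of $G_0$, each $u_j$ commutes with $S_j$, and the $z_i$ are central. All other exponents are $\infty$. Put $E=\langle z_0,z_1,z_2\rangle\simeq(\mathbb Z/2)^3$.

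A configuration $B$ gives an action of $G$ on $B\times E$:
$$s(x,y)=(sx,z_0y),\qquad u_j(x,y)=(x,z_{\omega_j(x)}y),\qquad z_i(x,y)=(x,z_iy). \tag{3}$$
Conversely, given any action $\rho$ of $G$, let $X_0$ be the union of the free $E$-orbits. Then $B(\rho)=X_0/E$ is a configuration if we declare that $\omega_j(Ex)=1$ exactly when $u_jx=z_1x$.

*Patterns.* Call $x\in X_0$ *good* if:

- at each point of $ES^{\le R}x$, each $u_j$ agrees with $z_0$ or with $z_1$;
- no $s\in S$ fixes a point of $ES^{\le R-1}x$.

Call a point *bad* if it is neither good nor fixed by $G$.

The *pattern* of a good point $x$ is a labelled graph on $ES^{\le R}x$, rooted at $x$. It has an edge $\{y,ty\}$ labelled $t$ whenever $t\notin S$, and whenever $t\in S$ and $y\in ES^{\le R-1}x$. It is connected, has no loops, and has at least $8$ vertices. It determines the value of $f$ at $Ex\in B(\rho)$, which we denote by $f(H)$ for a pattern $H$. Goodness and the isomorphism type of the pattern depend only on $Ex$.

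Let $\mathcal H$ be the set of patterns that occur when we drop all relations of $G$, except that the generators are involutions and $E$ is central. This finite set is computable. Indeed, each pattern occurs in an action on its own vertex set, obtained by letting $s$ fix the vertices without an $s$-edge.

The root of a copy of $H\in\mathcal H$ is a good point with pattern $H$, and the copy contains the whole $E$-orbit of its root. So $\nu_H$ is at most the number of good $E$-orbits with pattern $H$.

*The weight.* Put $K=2+|S|+\max f$ and
$$\Phi=\sum_{H\in\mathcal H}\big(f(H)+8|T|^2\big)\nu_H\ -\ 2|T|\sum_{t\in T}\ell_t\ +\ K\big(\min(\ell_{z_0},n/3)-\ell_{z_0}\big).$$
By Lemma 3.2 and Proposition 3.4, $\Phi$ is realized by an explicit extension $W$ and an integer $c$. Therefore
$$\sum_{\rho\text{ sparse}}n^{\Phi(\rho)}\ \preceq\ n^{-cn}h_n(W)\ \preceq\ \sum_\rho n^{\Phi(\rho)}. \tag{4}$$

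*The upper bound.* Suppose $\rho$ has $m$ free $E$-orbits, $g$ of them good, and $d$ bad points. Every generator moves every good point, so $2\sum_t\ell_t\ge8|T|g+d$. Also $\ell_{z_0}\ge4m$. Using $f\ge0$, we get
$$\Phi(\rho)\le f(B(\rho))-|T|d-4K(m-n/12)_+. \tag{5}$$

There are $8^mm!$ equivariant bijections $\iota:[m]\times E\to X_0$. The pair $(\rho,\iota)$ is determined by:

- the injection $\iota$, with at most $n^{8m}$ choices;
- the resulting configuration on $[m]$;
- the $E$-coordinates of the points $s\iota(x,1)$ for $s\in S$ and $x\in[m]$, with $8^{m|S|}$ choices;
- the set of bad points, with at most $2^n$ choices;
- the images of the bad points under $T$, with at most $n^{|T|d}$ choices.

The last factor cancels against (5). By (1), $n^{f(B)}\preceq m^{f(B)}$. With the convention $Z_0=1$, it follows that
$$\sum_\rho n^{\Phi(\rho)}\preceq\max_{0\le m\le n/8}n^{7m-4K(m-n/12)_+}Z_m.$$
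Fix $0<\varepsilon\le1$. We have $Z_m=O(n^{(P+\varepsilon)m})$ and $4K\ge7+P+\varepsilon$. The maximum is therefore $O(n^{(7+P+\varepsilon)n/12})$.

*The lower bound.* Put $m=\lfloor n/12\rfloor$. Take a separated configuration $B$ on $[m]$ and an injection $[m]\times E\to[n]$. Transport the action (3) to the image and fix all other points. This gives a sparse action $\rho$ without bad points.

Distinct $E$-orbits with the same pattern have the same labels, so the corresponding points of $B$ are at distance more than $2R$. Their patterns are thus disjoint. As $\ell_t=4m\le n/3$ for every $t$, we obtain $\Phi(\rho)=f(B)$.

There are at least $(8m)!$ injections, and each $\rho$ arises from at most $8^mm!$ pairs of a configuration and an injection. Hence the left side of (4) is $\succeq n^{7m}Z_m$. Together with the upper bound, this proves the proposition. ∎

## 5. Immediate consequences

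### 5.1. Undecidability

We use two known theorems. The first is Berger's [5]: it is undecidable whether a finite set of Wang tiles tiles the plane.

For the second, let $K$ be a finite subset of $F_r$ and let $D:2^K\to\mathbb Q\cap[0,1]$. The *sofic value* of these data is the supremum, over non-empty finite $F_r$-sets $B$, of the mean of $D(K\cap\operatorname{Stab}(x))$ over $x\in B$. By [6, 7], no algorithm, given these data and a rational $\varepsilon>0$, computes the sofic value with error at most $\varepsilon$.

**Corollary 5.1.** *Even among Coxeter groups $\Gamma$ for which $\mu(\Gamma)$ exists, no algorithm can use the Coxeter matrix to (a) decide whether $\mu(\Gamma)$ equals a given rational number, or (b) compute $\mu(\Gamma)$ with error at most $1$.*

*Proof.* (a) Given a tile set, take $G_0=D_\infty^2$ and $f=-\psi$, with $\psi$ defined as in Section 4.2. If the set tiles the plane, large tori show that the value is $0$. Otherwise, by compactness, some $L\times L$ square cannot be tiled. Averaging over the translates of this square in a configuration shows that the value is at most $-1/L^2$. Now apply Theorem 4.2.

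(b) Let $G_0$ be the free product of $2r$ groups of order two. Substitute the product of the $i$-th pair of generators for the $i$-th generator of $F_r$. Every permutation is a product of two permutations of order at most two, so every finite $F_r$-set comes from a $G_0$-set.

Choose an integer $q\ge1/\varepsilon$ such that $f=qD$ is integer-valued. The value of this local problem is $q$ times the sofic value. By Theorem 4.2, an algorithm as in (b) would compute the latter with error at most $\varepsilon$. ∎

### 5.2. Hyperbolic groups

**Lemma 5.2.** *Let $1\to N\to\Gamma\to Q\to1$ be exact, with $N$ generated by two elements and $Q$ by $d$ elements. If every proper subgroup of $N$ has index at least $q$, then*
$$0\le s_n(\Gamma)-s_n(Q)\le n\cdot n!\cdot n^{dn/q}.$$

*Proof.* In a transitive action that does not factor through $Q$, all $N$-orbits have the same size, which is at least $q$. By $(*)$ there are at most $n!^2n^{dn/q}$ such actions. ∎

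**Corollary 5.3.** *Theorem 4.2 also holds with a finite $C'(1/6)$ presentation as output in place of a Coxeter group.*

*Proof.* Let $W$ be the group in the proof of Theorem 4.2, and suppose it has $d$ generators. Put $Q=W*F_{d+5}$. By Lemma 2.2,
$$\mu(Q)=\mu(W*D_\infty)+d+4\ge d+4.$$
The Rips construction [17] effectively produces a $C'(1/6)$ group $\Gamma$ that maps onto $Q$ with two-generated kernel. By Lemma 5.2 with $q=2$, we have $s_n(\Gamma)-s_n(Q)\preceq n^{(d+7/2)n}$. So $\mu(\Gamma)=\mu(Q)$. ∎

**Theorem 5.4.** *There is a hyperbolic group $\Gamma$, with subgroups of every index, for which $\mu(\Gamma)$ does not exist.*

*Proof.* Let $Q=(A\times A')\rtimes\mathbb Z/2$, where $A\simeq A'\simeq F_{14}$ and $\mathbb Z/2$ exchanges the two factors. This group has $15$ generators and maps onto $\mathbb Z$. For even $n$,
$$s_n(Q)\ge s_{n/2}(F_{14})\succeq n^{13n/2}.$$

Consider a transitive action of $Q$ of odd degree $n>1$. Then $A\times A'$ is transitive, so the $A$-orbits are isomorphic $A$-sets, and their number is odd. We claim that the centralizer of $A$ contains a permutation whose cycles all have length at least $3$.

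If there are at least three $A$-orbits, take a centralizing permutation that permutes them cyclically. Otherwise $A$ and its conjugate $A'$ are both transitive. The centralizer of $A$ is then regular of odd order, and any non-trivial element will do.

Choosing this permutation, then the action of $A$ by $(*)$, and then the action of $\mathbb Z/2$, we find at most $n!^2n^{14n/3}$ transitive actions. So $s_n(Q)\preceq n^{17n/3}$ for odd $n$.

Belegradek and Osin [4] proved that, for every finitely presented group $Q$ and non-elementary hyperbolic group $H$, some hyperbolic group $\Gamma$ maps onto $Q$ with kernel a quotient of $H$. Take $H=\mathbb Z/3*\mathbb Z/3$, so that Lemma 5.2 applies with $q=3$ and $d=15$. Then $s_n(\Gamma)\preceq n^{6n}$ for odd $n$, while $s_n(\Gamma)\succeq n^{13n/2}$ for even $n$. ∎

## 6. Irrational growth rates

### 6.1. Optimization over periodic sequences

Let $p_0,\dots,p_r$ be polynomials with rational coefficients in $v=(v_1,\dots,v_k)$ and $v'=(v_1',\dots,v_k')$. Put
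$$\phi=p_0-\sum_{i=1}^r|p_i|,\qquad\beta(\phi)=\sup\ \frac1N\sum_{a\in\mathbb Z/N}\phi\big(v^{(a)},v^{(a+1)}\big).$$
The supremum is taken over all $N\ge1$ and all $N$-periodic sequences in $[0,1]^k$.

**Proposition 6.1.** *The number $\beta(\phi)$ is the value of a local problem.*

We prove this in Section 6.3, after deriving our main application.

### 6.2. Algebraic numbers and $\pi$

**Theorem 6.2.** *Let $\alpha$ be $\pi$ or any real algebraic number. There is a Coxeter group $\Gamma$ such that $\mu(\Gamma)$ exists and lies in $\alpha+\mathbb Q$.*

*Proof.* By Theorem 4.2 and Proposition 6.1, it suffices to find $\phi$ with $\beta(\phi)\in\alpha+\mathbb Q$.

Let $\alpha$ be algebraic, with minimal polynomial $p$. Choose rationals $a<\alpha<b$ and a positive integer $K$ such that $|p'|\ge1/K$ on $[a,b]$. Put $x=a+(b-a)v_1$ and $\phi=x-K|p(x)|$. Then $\phi\le x-|x-\alpha|\le\alpha$, with equality at $x=\alpha$. So $\beta(\phi)=\alpha$.

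For $\pi$ we use the classical integral [8]
$$\Psi(x)=\frac{x^4(1-x)^4}{1+x^2},\qquad I=\int_0^1\Psi(x)\,dx=\frac{22}7-\pi.$$
Since $\Psi$ vanishes to order four at $0$ and $1$, its Fourier coefficients are $O(|l|^{-4})$. Put $\gamma=(\sqrt5-1)/2$. This number is a quadratic irrational, so $|e^{2\pi il\gamma}-1|^{-1}=O(|l|)$ for $l\ne0$. Dividing Fourier coefficients gives a real $C^1$ function $u$ on $\mathbb R/\mathbb Z$ with
$$\Psi(x)-I=u(x+\gamma)-u(x)\qquad(0\le x\le1). \tag{6}$$

Choose an integer $K\ge2\max|u'|$. Use the variables $v=(x,y,g)$, write $\delta=x'-x-g$, and set
$$\phi=-y-\big|(1+x^2)y-x^4(1-x)^4\big|-K|g^2+g-1|-K|\delta(\delta+1)|.$$
The first two terms add up to at most $-\Psi(x)$. The distance from $x'$ to $x+\gamma$ in $\mathbb R/\mathbb Z$ is at most
$$|g-\gamma|+\min(|\delta|,|\delta+1|)\le|g^2+g-1|+2|\delta(\delta+1)|.$$
By (6), it follows that $\phi\le-I+u(x)-u(x')$. Summing over a period gives $\beta(\phi)\le-I$.

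Conversely, take $x^{(a)}=\{a\gamma\}$, $y^{(a)}=\Psi(x^{(a)})$ and $g^{(a)}=\gamma$ for $0\le a<N$, where braces denote the fractional part. All absolute values vanish, except for one bounded term where the sequence closes up. By (6), the mean of $\phi$ is $-I+O(1/N)$. Hence $\beta(\phi)=\pi-22/7$. ∎

### 6.3. Proof of Proposition 6.1

*A reduction.* We may introduce a new variable $y$ that is intended to equal $1/q$ for a positive integer $q$, or to equal an old variable $v_j$. Rewrite $\phi$ using the new variables, in a way that gives back $\phi$ when they take their intended values. Then subtract $K|qy-1|$ or $K|y-v_j|$ respectively.

The rewritten function is Lipschitz. So, for a large enough integer $K$, resetting the new variables to their intended values along a periodic sequence does not decrease the sum. Thus $\beta$ is unchanged.

Replacing each $p_i$ by $qyp_i$, with $q$ a common denominator, we may assume that all coefficients are integers. Introducing copies of variables, we may also assume that every monomial has degree at most one in each pair $(v_j,v_j')$. Let $M$ be an integer bounding the sum of the absolute values of the coefficients of each $p_i$.

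*The local problem.* Take $G_0=D_\infty^{k+1}$, with factors numbered $0,\dots,k$ and translations $\lambda_0,\dots,\lambda_k$. For $1\le j\le k$, let $\omega_j$ be a binary label that is invariant under all factors except those numbered $0$ and $j$. For $1\le i\le r$ and $1\le j\le k$, let $\xi_{i,j}$ be an unconstrained label with values in $\mathbb Z\cap[-M,M]$. Define
$$g_i(x)=p_i\big(\omega(x),\omega(\lambda_0x)\big),\qquad\operatorname{div}\xi_i(x)=\sum_{j=1}^k\big(\xi_{i,j}(x)-\xi_{i,j}(\lambda_j^{-1}x)\big),$$
and
$$f=g_0-\sum_{i=1}^r|g_i-\operatorname{div}\xi_i|.$$

*The upper bound.* Let $O$ be an orbit of $\langle\lambda_1,\dots,\lambda_k\rangle$ in a configuration $B$, and let $v(O)\in[0,1]^k$ be the mean of $\omega$ on $O$. Fix $x\in O$. A uniform point of $O$ can be written as
$$y=\lambda_1^{a_1}\cdots\lambda_k^{a_k}x,$$
with the $a_j$ independent and uniform modulo a common period. The pair $(\omega_j(y),\omega_j(\lambda_0y))$ depends only on $a_j$, so these $k$ pairs are independent.

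By our assumption on the monomials, the mean of $g_i$ on $O$ is $p_i(v(O),v(\lambda_0O))$. Divergences have mean zero on $O$. So the mean of $f$ on $O$ is at most $\phi(v(O),v(\lambda_0O))$. As $\lambda_0$ permutes these orbits and preserves their sizes, $f(B)/|B|\le\beta(\phi)$.

*The lower bound.* By continuity, it suffices to consider an $N$-periodic sequence with coordinates in $\frac1L\mathbb Z$, where $L\ge3$. On $B=\mathbb Z/N\times(\mathbb Z/L)^k$ put
$$\omega_j(a,x)=\big\lfloor(x_j+1)v_j^{(a)}\big\rfloor-\big\lfloor x_jv_j^{(a)}\big\rfloor.$$
Fix $a$ and work on the torus $\{a\}\times(\mathbb Z/L)^k$. The function
$$\omega_j-v_j^{(a)}=\{x_jv_j^{(a)}\}-\{(x_j+1)v_j^{(a)}\}$$
is the divergence of a real flow in direction $j$, bounded by $1$. The same holds for $\omega_j\circ\lambda_0-v_j^{(a+1)}$.

In a monomial of $g_i$, the factors depend on different coordinates. Replacing them by their means one at a time therefore expresses the monomial minus its mean as the divergence of a flow bounded by $1$ in each direction. Writing $\bar g_i=p_i(v^{(a)},v^{(a+1)})$, we conclude that $g_i-\bar g_i$ is the divergence of a real flow bounded by $M$.

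In particular, the linear system
$$|\xi_{i,j}|\le M,\qquad\lfloor\bar g_i\rfloor\le g_i-\operatorname{div}\xi_i\le\lceil\bar g_i\rceil$$
has a real solution. Its bounds are integers, and the incidence matrix of a directed graph is totally unimodular, so it also has an integer solution [20, Chapter 19].

For this solution, $g_i-\operatorname{div}\xi_i$ is everywhere non-negative or everywhere non-positive. Its absolute value thus has mean $|\bar g_i|$. The mean of $f$ on the $a$-th torus is then exactly $\phi(v^{(a)},v^{(a+1)})$. Averaging over $a$ shows that the value of the local problem is at least $\beta(\phi)$. ∎
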